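\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dimension-free regularity of isoperimetric sets]{Dimension-free regularity of isoperimetric sets under lower bounds on the Ricci curvature}
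\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every $\CD(K,\infty)$ space a volume constrained minimizer of a quasi-perimeter $P+G$ has an open representative. Its boundary is negligible and satisfies a dimension-free form of Ahlfors regularity. We assume no dimension bound, doubling property, local compactness, non-branching or infinitesimal Hilbertianity. Isoperimetric sets are moreover bounded if the volumes of unit balls are bounded away from zero.

The term $G$ is required to have modulus of continuity $O(t\log(1/t))$ with respect to the volume. This is optimal: for any concave modulus outside this class there is a minimizer without interior points. In $\CD(K,N)$ spaces every modulus $o(t^{1-1/N})$ is allowed.

The main tool is a Modica-type gradient bound for a phase field approximation of the perimeter, which we derive directly from the convexity of the entropy.
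\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of the isoperimetric problem on a metric measure space $(\X,\sfd,\mm)$ is, a priori, only an equivalence class of Borel sets. The first question of regularity theory is whether this class contains an open set with a boundary of the right size. The volume constraint is a serious obstacle. Every local surgery has to be compensated somewhere else, and a nonsmooth space has no diffeomorphisms with which to do so.

Antonelli, Pasqualetto and Pozzetta \cite{APP} answered the question on $\RCD(K,N)$ spaces with $\mm=\mathcal H^N$, extending the Euclidean results of \cite{GMT,Xia}. They considered volume constrained minimizers of $P+G$, where $P$ is the perimeter and $G$ is H\"older continuous with exponent $\sigma>1-1/N$ with respect to the volume. They showed that minimizers are open and have locally Ahlfors regular boundary, and that global minimizers are bounded when $\inf_x\mm(B_1(x))>0$. For $G=0$, these authors and Violo \cite{APPV} then treated length PI spaces with a deformation property, a class containing all $\RCD(K,N)$ spaces with $N<\infty$. Pasqualetto and Rajala \cite{PR} verified that property on essentially non-branching $\MCP(K,N)$ spaces. They also found a PI space in which regularity fails.

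All these works use the doubling property, and they obtain deformations from an upper bound on the Laplacian of the distance from a point. Both tools are lost as $N\to\infty$. We show here that a lower bound on the Ricci curvature suffices by itself. Our setting is the whole class of $\CD(K,\infty)$ spaces of Lott, Sturm and Villani \cite{LV,Sturm}. It includes branching spaces, such as $\R^n$ with any norm, and spaces that are not locally compact, such as Hilbert spaces with log-concave measures.

Throughout, $(\X,\sfd)$ is complete and separable, and $\mm$ has full support and is finite on bounded sets. We put $A^r:=\{x:\sfd(x,A)<r\}$. For $\Omega$ open, $A\Subset\Omega$ means that $A$ is bounded and $A^r\subset\Omega$ for some $r>0$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\begin{definition}\label{def:min}
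Let $\Omega\subset\X$ be open. A \emph{quasi-perimeter with modulus $\omega$} is a functional $\mathscr P(F,\Omega)=P(F,\Omega)+G(F\cap\Omega)$, where $G$ takes values in $(-\infty,+\infty]$ and
\[
G(F)\le G(F')+\omega(\mm(F\Delta F'))\qquad\text{for Borel sets }F,F'\subset\Omega\text{ with }F\Delta F'\Subset\Omega.
\]
A Borel set $E$ is a \emph{volume constrained minimizer in $\Omega$ with modulus $\omega$} if, for such a functional, $\mathscr P(E,\Omega)<\infty$ and $\mathscr P(E,\Omega)\le\mathscr P(F,\Omega)$ whenever $E\Delta F\Subset\Omega$ and $\mm(E\setminus F)=\mm(F\setminus E)$.
\end{definition}

Isoperimetric sets correspond to $\omega=0$, and the setting of \cite{APP} to $\omega(t)=C_Gt^\sigma$ (exponents $\sigma>1$ reduce to $\sigma=1$). If the modulus is only local, or the perimeter only locally finite, our results apply in open sets $\Omega'\Subset\Omega$.

Our first theorem takes the place of the Deformation Lemma of \cite{APP}. It holds for every modulus.

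\begin{theorem}[Removal of the volume constraint]\label{thm:removal}
Let $(\X,\sfd,\mm)$ be a $\CD(K,\infty)$ space. Let $E$ be a volume constrained minimizer in $\Omega$ with modulus $\omega$, and let $P(E,\Omega)>0$. Then there is $C_0>0$ such that, with $\tilde\omega(t):=3\omega(t)+C_0t$,
\begin{equation}\label{eq:free}
P(E,\Omega)\le P(F,\Omega)+\tilde\omega(\mm(E\Delta F))\qquad\text{for every Borel set $F$ with }E\Delta F\Subset\Omega.
\end{equation}
\end{theorem}

In a PI space, density estimates follow from inequalities like \eqref{eq:free} by a classical ODE argument, see \cite{KKLS}. That argument needs an isoperimetric inequality with a power smaller than one, so it is not available in infinite dimension. Lebesgue's density theorem is not available either. We therefore select the representative through interior points, and set
\[
E^\circ:=\{x\in\Omega:\mm(B_r(x)\setminus E)=0\text{ for some }r>0\},\qquad
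\Sigma:=\Omega\setminus\big(E^\circ\cup(\X\setminus E)^\circ\big).
\]
The set $E^\circ$ is open, but a priori it may be empty. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be a $\CD(K,\infty)$ space. Let $E$ be a volume constrained minimizer in $\Omega$ with modulus $\omega$, and let $P(E,\Omega)>0$. Assume that, for some $C_G,b\ge0$,
\begin{equation}\label{eq:log}
\omega(t)\le t\,\big(C_G+b\log_+(1/t)\big)\qquad\text{for all }t>0.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[i)] $\mm(\Sigma)=0$, the open set $E^\circ$ is a representative of $E\cap\Omega$, and $\Sigma=\Omega\cap\partial E^\circ=\Omega\cap\spt P(E,\cdot)$.
\item[ii)] There is $r_0>0$ such that, whenever $x\in\Sigma$, $0<r\le r_0$ and $B_{2r}(x)\Subset\Omega$,
\begin{equation}\label{eq:ahlfors}
c\,v\min\{1,v\}^{3br}\le r\,P(E,B_r(x))\le3\,v'\min\{1,v'\}^{-3br}.
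\end{equation}
Here $v:=\mm(B_{r/4}(x))$, $v':=\min\{\mm(B_{2r}(x)\cap E),\mm(B_{2r}(x)\setminus E)\}$, and $c>0$ is an absolute constant.
\item[iii)] If $\Omega=\X$, then $P(E)=\lim_{r\downarrow0}\mm\big((E^\circ)^r\setminus E^\circ\big)/r$.
\end{enumerate}
\end{theorem}

For isoperimetric sets, and more generally for Lipschitz $G$, one takes $b=0$. Then \eqref{eq:ahlfors} becomes
\[
c\,\mm(B_{r/4}(x))\le r\,P(E,B_r(x))\le3\min\big\{\mm(B_{2r}(x)\cap E),\,\mm(B_{2r}(x)\setminus E)\big\}.
\]
When $\mm$ is doubling, this is equivalent to the usual volume and perimeter density estimates. The boundedness theorem of \cite{APP} also survives without a dimension bound.

\begin{theorem}\label{thm:bounded}
In Theorem \ref{thm:main}, let $\Omega=\X$ and $\mm(E)<\infty$. If $\inf_x\mm(B_\rho(x))>0$ for some $\rho>0$ with $24b\rho\le1$, then $E^\circ$ is bounded. In particular this holds if $\inf_x\mm(B_1(x))>0$ and $\omega(t)=o(t\log(1/t))$ as $t\downarrow0$.
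\end{theorem}

A modulus satisfies \eqref{eq:log} for some $C_G,b$ if and only if $\omega(t)=O(t\log(1/t))$ as $t\downarrow0$. For example, $G(F)=\int_FH\de\mm$ is allowed if $e^{\delta|H|}\in L^1(\Omega)$ for some $\delta>0$. This is exactly the class of moduli for which regularity holds.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus with $\limsup_{t\downarrow0}\omega(t)/(t\log(1/t))=\infty$. Then there is a probability measure $\mm$ making the Hilbert space $\X=\ell^2$ a $\CD(0,\infty)$ space, and there is a volume constrained minimizer $E$ in $\X$ with modulus $\omega$, such that $\mm(E)>0$, $P(E)>0$ and $E^\circ=\emptyset$.
\end{theorem}

In finite dimension larger moduli are allowed, as a consequence of Theorem \ref{thm:removal}. We write $E^{(1)}$ for the set of density points of $E$ and $\partial^eE$ for its essential boundary.

\begin{corollary}\label{cor:finite}
Let $(\X,\sfd,\mm)$ be a $\CD(K,N)$ space with $1<N<\infty$. Let $E$ be a volume constrained minimizer in $\Omega$ with modulus $\omega(t)=o(t^{1-1/N})$ as $t\downarrow0$, and let $P(E,\Omega)>0$. Then $E^{(1)}\cap\Omega=E^\circ$ and $\partial^eE\cap\Omega=\partial E^{(1)}\cap\Omega=\Sigma$. For every $v_0>0$ there is $r_0>0$ such that, with $C=C(K,N)$,
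\[
\frac1C\le\frac{\mm(E\cap B_r(x))}{\mm(B_r(x))}\le1-\frac1C,\qquad\frac1C\le\frac{r\,P(E,B_r(x))}{\mm(B_r(x))}\le C
\]
whenever $x\in\Sigma$, $\mm(B_1(x))\ge v_0$, $r\le r_0$ and $B_{2r}(x)\Subset\Omega$. If $\Omega=\X$, $\mm(E)<\infty$ and $\inf_x\mm(B_1(x))>0$, then $E^{(1)}$ is bounded.
\end{corollary}

On $\RCD(K,N)$ spaces with $\mm=\mathcal H^N$ the perimeter is the restriction of $\mathcal H^{N-1}$ to $\partial^eE$, so this contains \cite[Theorems 1.3 and 1.4]{APP}.

Let us describe the proofs and the origin of the ideas they use. The central estimate, Proposition \ref{prop:tube}, is a local inequality of Heintze--Karcher type \cite{HeK} for minimizers of penalized problems. For isoperimetric sets in noncollapsed $\RCD(K,N)$ spaces, inequalities of this type were derived in \cite{APPS}, following \cite{MS}, after topological regularity was known. We go in the opposite direction. We approximate the perimeter by a Modica--Mortola energy \cite{MM}, and we show that this energy has a minimizer which, in a suitable variable, is exactly $1$-Lipschitz. This is a version of Modica's gradient bound \cite{Mod}. Being Lipschitz, the minimizer controls metric neighborhoods of the limit set, and its first variation bounds their volume.

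On smooth Riemannian and Finsler manifolds, Andrews and Xiong \cite{AX} proved Modica's bound by a two-point maximum principle. We run such a principle in the Wasserstein space, after discretizing the energy with the Hopf--Lax semigroup. The two-point function is penalized by the entropy, a device familiar from comparison principles for Hamilton--Jacobi equations \cite{FK}. The curvature condition is then applied along a single Wasserstein geodesic, which is why branching does no harm.

The tube estimate bounds the Lagrange multiplier of a volume penalization. The penalization is therefore exact, as in Esposito and Fusco \cite{EF}, and Theorem \ref{thm:removal} follows. Under \eqref{eq:log}, the set $E$ lies within volume $e^{-k}$ of a set with mean curvature $O(k)$. Summing the tube estimates over $k$ gives Theorem \ref{thm:main}.

\begin{remark}
For $N=\infty$ we make no claim about $E^{(1)}$ or $\partial^eE$. Also, our argument needs the convexity of the entropy between two diffuse measures. It does not cover those $\MCP$ spaces of \cite{PR} that satisfy no $\CD$ condition.
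\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec:tube} contains the preliminaries, the gradient bound and the tube estimate. In Section \ref{sec:min} we prove, in this order, Theorems \ref{thm:removal}, \ref{thm:main} and \ref{thm:bounded}, Corollary \ref{cor:finite}, and Theorem \ref{thm:sharp}.

\section{Tube estimate}\label{sec:tube}

\subsection{Preliminaries and auxiliary results}

Let $(\X,\sfd,\mm)$ be a $\CD(K,\infty)$ space. Decreasing $K$, we assume $K\le0$. For a probability measure $\mu=\varrho\mm$ put $\Ent\mu:=\int\varrho\log\varrho\de\mm$. If $\mu$ is concentrated on a bounded set $Z$, then $\Ent\mu\ge-\log\mm(Z)$. We use the curvature condition in the following form: any two probability measures with bounded support and finite entropy are joined by a $W_2$-geodesic $(\mu_s)_{s\in[0,1]}$ with
\begin{equation}\label{eq:CD}
\Ent\mu_s\le(1-s)\Ent\mu_0+s\Ent\mu_1+\tfrac{|K|}2s(1-s)W_2^2(\mu_0,\mu_1).
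\end{equation}
This implies that $\X$ is a length space \cite[Part I, Remark 4.6]{Sturm}. If $\mu_0,\mu_1$ are concentrated on $Z_0$, every $\mu_s$ is concentrated within distance $\operatorname{diam}Z_0$ of $Z_0$.

We write $\lip u$ for the slope of $u$, and we use three groups of standard facts.

\smallskip
\noindent\emph{Perimeter} \cite{Mir,AD}. For $\Omega$ open, $|Du|(\Omega)$ is the infimum of $\liminf_i\int_\Omega\lip u_i\de\mm$ over locally Lipschitz $u_i\to u$ in $L^1_{\rm loc}(\Omega)$, and $P(F,\Omega):=|D\one_F|(\Omega)$. The total variation is local and lower semicontinuous, satisfies the coarea formula, and extends to a Borel measure on any open set where it is finite. If $\mm(F)$ and $P(F)$ are finite, then $P(F)$ is attained along Lipschitz functions $u_i:\X\to[0,1]$ with bounded support that converge to $\one_F$ in $L^1$.

\smallskip
\noindent\emph{Weak gradients} \cite{AGS1,AGS2}. For Lipschitz $u$, let $|\nabla u|\le\lip u$ be the minimal $2$-weak upper gradient. It is local, it obeys the chain rule, and $|\nabla\phi(u,v)|\le|\partial_1\phi||\nabla u|+|\partial_2\phi||\nabla v|$ for $\phi\in C^1$. The energy $\int|\nabla u|^2\de\mm$ is lower semicontinuous in $L^2$. If $u$ has bounded support, there are Lipschitz functions $u_i$ with $u_i\to u$ and $\lip u_i\to|\nabla u|$ in $L^2$. In particular $|Du|\le|\nabla u|\mm$.

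\smallskip
\noindent\emph{Hopf--Lax semigroup} \cite[Section 3]{AGS1}. Let $Q_tu(y):=\inf_x\{u(x)+\sfd^2(x,y)/2t\}$. For bounded $u$, the function $Q_tu$ is Lipschitz, with a constant depending only on $t$ and $\sup|u|$. If $u$ is also Lipschitz, then $t\mapsto Q_tu(y)$ is Lipschitz on $[0,\infty)$, we have $0\le u-Q_tu\le t\Lip(u)^2/2$, and at every point
\begin{equation}\label{eq:HL}
\limsup_{t\downarrow0}\frac{u-Q_tu}t\le\frac{(\lip u)^2}2,\qquad-\partial_tQ_tu\ge\frac{(\lip Q_tu)^2}2\quad\text{for a.e. }t.
\end{equation}

\begin{lemma}[Gluing]\label{lem:glue}
Let $F_1,F_2$ have finite perimeter in $\Omega$, and let $A$ be open with $A^\rho\Subset\Omega$. There is a set $F_3$ with $F_1\cap F_2\subset F_3\subset F_1\cup F_2$, equal to $F_2$ in $A$ and to $F_1$ outside $A^\rho$, such that
\[
P(F_3,\Omega)\le P(F_1,\Omega\setminus A)+P(F_2,A^\rho)+\frac2\rho\,\mm\big((F_1\Delta F_2)\cap(A^\rho\setminus A)\big).
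\]
\end{lemma}

\begin{proof}
Let $\phi:=(1-2\sfd(\cdot,A)/\rho)_+$, and let $u_i^k$ be optimal sequences for $P(F_k,\Omega)$ with values in $[0,1]$. For closed $C$, lower semicontinuity on $\Omega\setminus C$ gives $\limsup_i\int_{C\cap\Omega}\lip u^k_i\de\mm\le P(F_k,C\cap\Omega)$. Moreover
\[
\lip\big((1-\phi)u_i^1+\phi u_i^2\big)\le(1-\phi)\lip u_i^1+\phi\lip u_i^2+|u_i^1-u_i^2|\lip\phi.
\]
So the total variation of $(1-\phi)\one_{F_1}+\phi\one_{F_2}$ in $\Omega$ satisfies the claimed bound. By the coarea formula, so does its superlevel set at some height in $(0,1)$.
\end{proof}

\begin{lemma}[Strassen]\label{lem:strassen}
Let $\mathfrak a,\mathfrak b$ be finite Borel measures on $\X$, and let $\Gamma\subset\X\times\X$ be closed. Suppose that $\mathfrak a(C)\le\mathfrak b(\Gamma(C))$ for all compact $C$, where $\Gamma(C):=\{y:(x,y)\in\Gamma\text{ for some }x\in C\}$. Then some measure concentrated on $\Gamma$ has first marginal $\mathfrak a$ and second marginal at most $\mathfrak b$.
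\end{lemma}

This is \cite[Theorem 11]{Str}, after adding to the first factor an isolated point of mass $\mathfrak b(\X)-\mathfrak a(\X)$ that is related to every point.

\subsection{A gradient bound of Modica type}

For $\eps,R>0$ we put
\[
\gamma(s):=\frac{e^{-s^2/2\eps^2}}{\sqrt{2\pi}\,\eps},\qquad a(s):=-\frac{\gamma'(s)}{2\gamma(s)}=\frac s{2\eps^2},\qquad\Phi(s):=\int_s^R\gamma(t)\de t.
\]
We fix the following data:
\begin{itemize}
\item a $1$-Lipschitz function $f:\X\to[-R,R]$ such that $B:=\{f<R\}$ is bounded and $\mm(\partial B)=0$;
\item a function $\Theta\in C^1(\R)$ with bounded derivative;
\item a bounded continuous function $h:\X\times[-R,R]\to\R$ such that
\begin{equation}\label{eq:mono}
h(x,s)-h(y,t)\ge|K|(s-t)\qquad\text{whenever }s-t\ge\sfd(x,y).
\end{equation}
\end{itemize}
Let $V(x,s):=\int_s^R\gamma(t)\big(a(t)-h(x,t)\big)\de t$. On the class $\mathcal A$ of all Lipschitz functions $w$ with $f\le w\le R$, define
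\[
\mathcal E(w):=\int_B\Big(\tfrac12\gamma(w)|\nabla w|^2+V(x,w)\Big)\de\mm+\Theta\Big(\int\Phi(w)\de\mm\Big).
\]
The function $\Phi(w)$ is a diffuse version of $\one_{\{w<0\}}$. Formally, the Euler--Lagrange equation is $\Delta w=(|\nabla w|^2-1)a(w)+h(x,w)-\Theta'$.

\begin{theorem}\label{thm:modica}
The functional $\mathcal E$ has a minimizer in $\mathcal A$ that is $1$-Lipschitz.
\end{theorem}

\begin{proof}
\emph{Step 1. A discrete problem.} Let $\tau>0$ be small. Call a pair $(\psi,\zeta)$ of bounded Borel functions admissible if $f\le\psi\le R$ and
\begin{equation}\label{eq:adm}
\zeta(y)-\psi(x)\le\sfd^2(x,y)/2\tau\qquad\text{for all }x,y\in\X.
\end{equation}
For such a pair $\zeta\le\psi$, and we put
\[
\mathcal E_\tau(\psi,\zeta):=\int\frac{\Phi(\zeta)-\Phi(\psi)}\tau\de\mm+\int_BV(x,\psi)\de\mm+\Theta\Big(\int\Phi(\psi)\de\mm\Big).
\]
This is nonincreasing in $\zeta$. For small $\tau$ it is nondecreasing in $\psi$, since $1/\tau+h-a-\Theta'>0$. In a minimizing sequence we may therefore replace $\zeta$ by $Q_\tau\psi$, and then $\psi$ by $\max\{f,-Q_\tau(-\zeta)\}$. The new functions are equi-Lipschitz, take values in $[-R,R]$, and equal $R$ outside a fixed bounded set. By separability a subsequence converges pointwise. Dominated convergence gives a minimizer $(\psi,\zeta)$, with $\psi$ Lipschitz, and we may take $\zeta=Q_\tau\psi$.

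\smallskip
\emph{Step 2. First variation.} Let $\Gamma$ be the closed set of pairs $(x,y)$ for which equality holds in \eqref{eq:adm}. Put $\lambda_\tau:=-\Theta'(\int\Phi(\psi)\de\mm)$ and
\[
\alpha:=\gamma(\zeta),\qquad\beta:=\gamma(\psi)\Big(1+\tau\big(h(\cdot,\psi)+\lambda_\tau-a(\psi)\big)\Big),\qquad j(x,y):=\log\frac{\beta(x)}{\alpha(y)}.
\]
Let $C\subset\{\psi>f\}$ be compact. For $\eta>0$, let $O_\eta$ be the bounded open set of all $y$ such that $\zeta(y)-\psi(x)>\sfd^2(x,y)/2\tau-\eta$ for some $x\in C$. The pair $(\psi-s\one_C,\zeta-s\one_{O_\eta})$ is admissible for small $s>0$. Differentiating $\mathcal E_\tau$ at $s=0$ gives $\int_C\beta\de\mm\le\int_{O_\eta}\alpha\de\mm$. As $\eta\downarrow0$ the sets $O_\eta$ decrease to $\Gamma(C)$.

By Lemma \ref{lem:strassen} and disintegration, there is a Markov kernel $p\mapsto p^+$ with $(p,p^+)\in\Gamma$ that sends $\beta\mm|_{\{\psi>f\}}$ to a measure at most $\alpha\mm$.

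Symmetrically, we can increase $\zeta$ on a compact set $C\subset\{\zeta<R\}$, and increase $\psi$ at the points $x$ satisfying the inequality above for some $y\in C$. At such points $\psi<\max_C\zeta+\eta<R$ if $\eta$ is small, so the variation is admissible. We obtain a kernel $q\mapsto q^-$ with $(q^-,q)\in\Gamma$ that sends $\alpha\mm|_{\{\zeta<R\}}$ to a measure at most $\beta\mm$.

Let $p,q$ be random points whose laws $\mu,\nu$ have finite entropy and are concentrated on $\{\psi>f\}$ and $\{\zeta<R\}$ respectively. Let $\mu^+,\nu^-$ be the laws of $p^+,q^-$. By Jensen's inequality, relative entropy does not increase when the same kernel is applied to both measures. It also does not increase when the reference measure is enlarged. Hence
\begin{equation}\label{eq:jac}
\Ent\mu^+\le\Ent\mu-\mathbb E\,j(p,p^+),\qquad\Ent\nu^-\le\Ent\nu+\mathbb E\,j(q^-,q).
\end{equation}

\smallskip
\emph{Step 3. The two-point function.} Fix $L>1$ and put
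\[
D(p,q):=\psi(p)-\zeta(q)-L\,\sfd(p,q),\qquad M:=\sup D.
\]
In Steps 3--5 we prove that
\begin{equation}\label{eq:M}
M=O(\tau),
\end{equation}
where implied constants depend only on $L$, $K$, $\eps$, $R$ and the data. We may assume $M\ge3\tau L^2$ and $\tau\le1/2$. On the open set $\mathcal G:=\{D>M-\tau^3\}$ we then have $D>2\tau L^2$.

Let $(p,q)\in\mathcal G$. Clearly $\zeta(q)<R$. Also $\psi(p)>f(p)$, for otherwise $\zeta\ge Q_\tau f\ge f-\tau/2$ would give $D(p,q)\le\tau/2$. In particular $\mathcal G$ is bounded. Let $(p,p^+),(q^-,q)\in\Gamma$, and put $l_1:=\sfd(p,p^+)$, $l_2:=\sfd(q^-,q)$. Then
\begin{equation}\label{eq:outer}
\zeta(p^+)-\psi(q^-)=\psi(p)-\zeta(q)+\frac{l_1^2+l_2^2}{2\tau}>2\tau L^2,
\end{equation}
so $\sfd(p^+,q^-)>2\tau L$ by \eqref{eq:adm}. On an almost minimizing curve from $p^+$ to $q^-$, take the points $p',q'$ at arclength $\tau L$ from the two ends. By \eqref{eq:adm}, $\psi(p')\ge\zeta(p^+)-\tau L^2/2$ and $\zeta(q')\le\psi(q^-)+\tau L^2/2$. Since $D(p',q')\le M$, we find
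\begin{equation}\label{eq:inner}
M\ge\zeta(p^+)-\psi(q^-)-\tau L^2-L\big(\sfd(p^+,q^-)-2\tau L\big)\ge D(p,q)+\sum_{i=1}^2\frac{(l_i-\tau L)^2}{2\tau}.
\end{equation}
Thus $|l_i-\tau L|\le2\tau^2$. For $(x,y)=(p,p^+)$ and for $(x,y)=(q^-,q)$ it follows that $\zeta(y)-\psi(x)=\tau L^2/2+O(\tau^2)$, and hence
\[
j(x,y)=\tau\big[(L^2-1)\,a(\psi(x))+h(x,\psi(x))+\lambda_\tau\big]+O(\tau^2).
\]
Moreover $\psi(p)-\psi(q^-)\ge\psi(p)-\zeta(q)\ge\sfd(p,q)+2\tau L^2\ge\sfd(p,q^-)$, so \eqref{eq:mono} applies. With $c_L:=(L^2-1)/2\eps^2>0$ we obtain
\begin{equation}\label{eq:gap}
j(p,p^+)-j(q^-,q)\ge\tau(c_L+|K|)\big(\psi(p)-\zeta(q)\big)-O(\tau^2).
\end{equation}

\smallskip
\emph{Step 4. Entropic penalization.} In this step and the next, $\tau$ is fixed and $o(\cdot)$ refers to a new parameter $\delta\downarrow0$. All points $p,q,p^+,q^-$ as above lie in a bounded set $Z_0$. Let $Z$ be its closed neighborhood of radius $\operatorname{diam}Z_0$. For a probability measure $\pi$ on $Z\times Z$ whose marginals $\pi_1,\pi_2$ have finite entropy, put
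\[
J(\pi):=\int\big(\psi(p)-\zeta(q)\big)\de\pi-L\|\sfd\|_{L^2(\pi)},\qquad S(\pi):=\Ent\pi_1+\Ent\pi_2,\qquad J_\delta:=J-\delta S.
\]
The functional $J$ is convex, $J(\pi)\le\int D\de\pi$, and $S\ge-2\log\mm(Z)$. Let $M_\delta$ be the supremum of $J_\delta$ over those $\pi$ that are concentrated on $\mathcal G$. Testing with products of normalized measures on small balls shows that $M_\delta\to M$. We claim that
\begin{equation}\label{eq:all}
J_\delta(\pi)\le M_\delta+o(\delta)\qquad\text{uniformly over all $\pi$ on }Z\times Z.
\end{equation}
Write $\pi=(1-t)\pi'+t\pi''$, with $\pi'$ a probability measure on $\mathcal G$ and $\pi''$ one on its complement. With $\mathsf H(t):=-t\log t-(1-t)\log(1-t)$ we have $S(\pi)\ge(1-t)S(\pi')+tS(\pi'')-2\mathsf H(t)$. For small $\delta$ we also have $J_\delta(\pi'')\le M-\tau^3+2\delta\log\mm(Z)\le M_\delta-\tau^3/2$. Therefore
\[
J_\delta(\pi)\le M_\delta-t\tau^3/2+2\delta\mathsf H(t)\le M_\delta+2\delta\log\big(1+e^{-\tau^3/4\delta}\big),
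\]
which proves \eqref{eq:all}.

\smallskip
\emph{Step 5. Use of the curvature bound.} Choose $\pi$ concentrated on $\mathcal G$ with $J_\delta(\pi)\ge M_\delta-\delta^2$. Then $J(\pi)=M+o(1)$. Let $(p,q)$ have law $\pi$, and draw $p^+,q^-$ from the kernels of Step 2. Put $W:=\|\sfd\|_{L^2(\pi)}$, $A_i:=(\mathbb E\,l_i^2)^{1/2}$ and $W^+:=W_2(\mu^+,\nu^-)$. Take expectations in \eqref{eq:outer}, and integrate \eqref{eq:adm} against an optimal coupling of $\nu^-$ and $\mu^+$. Together with the triangle inequality this gives
\[
2\tau L<W^+\le A_1+W+A_2=W+O(\tau).
\]
On a geodesic from $\mu^+$ to $\nu^-$ satisfying \eqref{eq:CD}, take the two measures at distance $\tau L$ from its ends. Let $\tilde\pi$ be an optimal coupling of them, so that $\|\sfd\|_{L^2(\tilde\pi)}=W^+-2\tau L$. Exactly as in \eqref{eq:inner},
\[
J(\tilde\pi)\ge\mathbb E\big[\zeta(p^+)-\psi(q^-)\big]-\tau L^2-L(W^+-2\tau L)\ge J(\pi)+\sum_{i=1}^2\frac{(A_i-\tau L)^2}{2\tau}\ge J(\pi).
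\]
By \eqref{eq:all} and the choice of $\pi$, this forces $S(\tilde\pi)-S(\pi)\ge-o(1)$. On the other hand, \eqref{eq:CD}, \eqref{eq:jac} and \eqref{eq:gap} give
\begin{align*}
S(\tilde\pi)-S(\pi)&\le|K|\tau LW^+-\mathbb E\big[j(p,p^+)-j(q^-,q)\big]\\
&\le|K|\tau LW-\tau(c_L+|K|)\big(J(\pi)+LW\big)+O(\tau^2)\le-\tau c_LJ(\pi)+O(\tau^2).
\end{align*}
Letting $\delta\downarrow0$ proves \eqref{eq:M}.

\smallskip
\emph{Step 6. The limit $\tau\downarrow0$.} Denote the minimizer by $(\psi_\tau,\zeta_\tau)$. By \eqref{eq:HL},
\[
\Phi(\zeta_\tau)-\Phi(\psi_\tau)\ge\frac12\int_0^\tau\gamma(Q_s\psi_\tau)(\lip Q_s\psi_\tau)^2\de s.
\]
So for some $s\in(0,\tau)$ the function $v_\tau:=Q_s\psi_\tau$ satisfies $\zeta_\tau\le v_\tau\le\psi_\tau$ and
\[
\frac12\int\gamma(v_\tau)(\lip v_\tau)^2\de\mm\le\int\frac{\Phi(\zeta_\tau)-\Phi(\psi_\tau)}\tau\de\mm.
\]
Since \eqref{eq:M} holds for every $L>1$, along a sequence $\tau\downarrow0$ the functions $\psi_\tau,\zeta_\tau,v_\tau$ converge pointwise to the same $1$-Lipschitz function $w\in\mathcal A$. Lower semicontinuity, applied to $\int_{v_\tau}^R\sqrt\gamma$, gives $\mathcal E(w)\le\liminf\min\mathcal E_\tau$.

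For $v\in\mathcal A$, we test $\mathcal E_\tau$ with $(v,Q_\tau v)$ and use \eqref{eq:HL}. This gives $\mathcal E(w)\le\mathcal E'(v)$, where $\mathcal E'$ is defined like $\mathcal E$ with $\lip v$ in place of $|\nabla v|$. Here we used $\mm(\partial B)=0$.

It remains to replace $\mathcal E'$ by $\mathcal E$. For $\eta>0$ put $\bar v:=\min\{v+\eta,R\}$, so that $\bar v>f$ on $B$. Take Lipschitz functions $v_i\to\bar v$ with $\lip v_i\to|\nabla\bar v|$ in $L^2(B)$. On $B$, the slope of $\tilde v_i:=\max\{f,\min\{v_i,R\}\}\in\mathcal A$ is at most $\lip v_i+\one_{\{v_i\le f\}}$, and $\mm(B\cap\{v_i\le f\})\to0$. Hence $\mathcal E(w)\le\limsup_i\mathcal E'(\tilde v_i)\le\mathcal E(\bar v)$. Letting $\eta\downarrow0$ we get $\mathcal E(w)\le\mathcal E(v)$.
\end{proof}

\subsection{Main estimate}

For a Borel set $F$, and for $H\in\R$ and $r>0$, we put
\[
\sfd_F(x):=\inf\{s>0:\mm(F\cap B_s(x))>0\},\qquad T(H,r):=\int_0^re^{Hs+|K|s^2/2}\de s.
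\]

\begin{proposition}\label{prop:tube}
Let $U\Subset\Omega$ be open sets, let $P(E,\Omega)<\infty$, and let $\Lambda,\ell\ge0$. Among Borel sets $F$ with $F\Delta E\subset U$, the functional
\[
\mathcal F(F):=P(F,\Omega)+\Lambda\,\mm(F\Delta E)+\ell\,|\mm(F\cap U)-\mm(E\cap U)|
\]
has a minimizer $F$ with the following property. There is $\lambda\in[-\ell,\ell]$, with $|\lambda|=\ell$ if $\mm(F\cap U)\ne\mm(E\cap U)$, such that
\begin{equation}\label{eq:tube}
\begin{aligned}
\mm\big(\{x\in A\setminus F:\sfd_F(x)<r\}\big)&\le T(\Lambda+\lambda,r)\,P(F,A^r),\\
\mm\big(\{x\in A\cap F:\sfd_{\X\setminus F}(x)<r\}\big)&\le T(\Lambda-\lambda,r)\,P(F,A^r)
\end{aligned}
\end{equation}
for every Borel set $A$ and every $r>0$ with $A^r\subset U$.
\end{proposition}

\begin{proof}
Let $\phi$ be a Lipschitz cutoff with $\spt\phi\Subset\Omega$ and $\phi=1$ on some $U^s$. By the coarea formula, a superlevel set of $\phi\one_E$ is bounded, has finite perimeter in $\X$, and agrees with $E$ on $U^s$. By locality we may thus assume that $\Omega=\X$ and that $E$ is bounded.

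\smallskip
\emph{Step 1. The approximating problems.} Let $B_0:=(U\cup E)^1$. For each integer $n>\Lambda$ choose $R_n\ge n$ with $\mm(\{\sfd(\cdot,B_0)=2R_n\})=0$, and put
\[
f_n:=\min\{R_n,\sfd(\cdot,B_0)-R_n\},\qquad B_n:=\{f_n<R_n\},\qquad\Theta_n(t):=\ell\sqrt{(t-\mm(E))^2+n^{-2}}.
\]
Let $p_n:=\Lambda\one_U+n\one_{\X\setminus U}$ and $U_n:=\{x:B_{1/n}(x)\subset U\}$. Choose a bounded Lipschitz function $g_n$ with
\[
\|g_n-p_n(2\one_E-1)\|_{L^1(B_n)}\le1/n,\qquad|g_n|\le\Lambda\ \text{ on }U_n.
\]
The second property is obtained by truncating with a Lipschitz majorant of $p_n$ that equals $\Lambda$ on $U_n$. Define
\[
h_n(x,s):=|K|s+\begin{cases}\sup\{g_n(y):\sfd(x,y)\le s\}&\text{if }s\ge0,\\ \inf\{g_n(y):\sfd(x,y)\le-s\}&\text{if }s\le0.\end{cases}
\]
This function is continuous because $\X$ is a length space. It satisfies \eqref{eq:mono}: if $s,t$ have the same sign the two balls involved are nested, and if $s>0>t$ they are at distance zero.

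Consider $\mathcal E$ and $\mathcal A$ for these data. For $w\in\mathcal A$ put $e(w):=\frac12\gamma(w)(1+|\nabla w|^2)\one_{B_n}$ and
\[
\mathcal F_{n,\eps}(w):=\int e(w)\de\mm+\int p_n|\Phi(w)-\one_E|\de\mm+\ell\,\Big|\int\Phi(w)\de\mm-\mm(E)\Big|.
\]
As $\eps\downarrow0$ we have $V(x,s)-\frac12\gamma(s)+g_n(x)\Phi(s)\to0$ uniformly. Since $0\le\Phi(w)\le1$, for $\eps$ small depending on $n$ this gives
\begin{equation}\label{eq:close}
\Big|\mathcal E(w)+\int_Eg_n\de\mm-\mathcal F_{n,\eps}(w)\Big|\le\frac{\ell+2}n\qquad\text{for all }w\in\mathcal A.
\end{equation}

\smallskip
\emph{Step 2. Upper bound for the energy.} We claim that $\liminf_{\eps\downarrow0}\inf_{\mathcal A}\mathcal F_{n,\eps}\le\mathcal F(F')$ for every competitor $F'$ of finite perimeter. Given $\delta>0$, take a Lipschitz function $\phi:\X\to[0,1]$, vanishing outside $(U\cup E)^{1/2}$, with $\|\phi-\one_{F'}\|_{L^1}\le\delta$ and $\int\lip\phi\de\mm\le P(F')+\delta$. By approximating $\lip\phi$ plus a small constant, we find a bounded Lipschitz function $q$ with $\inf q>0$ and
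\[
\frac12\int_{B_0}\Big(q+\frac{(\lip\phi)^2}q\Big)\de\mm\le P(F')+2\delta.
\]
For $t\in(0,1)$ let $w^t:=\max\{f_n,\min\{R_n,(t-\phi)/q\}\}\in\mathcal A$. Outside $B_0$ this function is bounded below by a positive constant, so there $e(w^t)\to0$ uniformly as $\eps\downarrow0$. On $B_0$ we have $f_n=-R_n$, and the substitution $t=\phi+qs$ gives
\[
\int_0^1\!\!\int_{B_0}e(w^t)\de\mm\de t\le\frac12\int_{B_0}\Big[\gamma(R_n)+\int_\R\gamma(s)\Big(q+\frac{(\lip\phi+|s|\Lip q)^2}q\Big)\de s\Big]\de\mm.
\]
The limit of the right-hand side is at most $P(F')+2\delta$. Also $\Phi(w^t)\to\one_{\{\phi>t\}}$ in $L^1$ for a.e.\ $t$, and $\int_0^1\mm(\{\phi>t\}\Delta F')\de t\le\delta$. By Fatou's lemma,
\[
\int_0^1\liminf_{\eps\downarrow0}\mathcal F_{n,\eps}(w^t)\de t\le\mathcal F(F')+(2+n+\ell)\delta,
\]
and the claim follows.

By the claim, \eqref{eq:close} and Theorem \ref{thm:modica}, there are $\eps_n\le1/n$ and $1$-Lipschitz minimizers $w_n$ of the corresponding energies $\mathcal E$ such that
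\begin{equation}\label{eq:upper}
\limsup_n\mathcal F_{n,\eps_n}(w_n)\le\inf\mathcal F\le P(E).
\end{equation}
Put $e_n:=e(w_n)$, $u_n:=\Phi(w_n)$ and $\lambda_n:=-\Theta_n'(\int u_n\de\mm)$. Passing to a subsequence, $\lambda_n\to\lambda\in[-\ell,\ell]$ and $w_n\to w$ pointwise. The limit $w$ is either real valued and $1$-Lipschitz, or identically $\pm\infty$.

\smallskip
\emph{Step 3. First variation.} Let $A$ be a nonempty Borel set with $A^{r+5\eta}\subset U$, where $r,\eta>0$. Put $\rho:=\sfd(\cdot,A)$ and $\theta(s):=\int_{-\infty}^s\gamma$, with $\eps=\eps_n$. We prove that
\begin{equation}\label{eq:diffuse}
\limsup_n\int_{A\cap\{0\le\pm w<r\}}\theta(\pm w_n)\de\mm\le T(\Lambda\pm\lambda,r+\eta)\,\limsup_n\int_{\{\rho\le r+2\eta\}}e_n\de\mm.
\end{equation}
We treat the upper sign. For the lower sign replace $w_n$, $h_n(x,s)$, $\lambda_n$ by $-w_n$, $-h_n(x,-s)$, $-\lambda_n$. The variations below then remain admissible, because $f_n=-R_n$ on $U$.

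Let $\kappa\in C_c^\infty((-2\eta,\infty))$ be nonnegative. Let $\chi:\R\to[0,1]$ be smooth, nonincreasing and zero on $[r+2\eta,\infty)$. Put $\xi(s,\rho):=\theta(s)\kappa(s)\chi(s+\rho)$. On the support of $\xi$ we have $\rho+s_+\le r+4\eta$. For large $n$ the set $\{\rho\le r+4\eta\}$ lies in $U_n$, so
\[
h_n(x,w_n)\le\Lambda+|K|w_n\qquad\text{wherever }\xi(w_n,\rho)\ne0.
\]
For large $n$ and small $t>0$, the function $w_n+t\,\xi(w_n,\rho)/\gamma(w_n)$ belongs to $\mathcal A$. Write $z:=1-|\nabla w_n|^2$. By Theorem \ref{thm:modica}, $z\in[0,1]$. Minimality and the chain rule give, as $t\downarrow0$,
\[
0\le\int\Big(\partial_1\xi\,|\nabla w_n|^2+|\partial_2\xi|\,|\nabla w_n|+\xi\,(h_n+\lambda_n-az)\Big)\de\mm.
\]
Here and below, $\gamma,\theta,a,\kappa,h_n$ are evaluated at $w_n$, and $\chi$ at $w_n+\rho$. Let $c_\eps:=\gamma/2+\theta a$. We have
\[
\gamma|\nabla w_n|^2-\theta az=e_n-c_\eps z\quad\text{on }U,\qquad\chi'|\nabla w_n|^2+|\chi'||\nabla w_n|\le|\chi'|z.
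\]
Consequently
\begin{multline}\label{eq:var}
\int\theta\chi\Big(-\kappa'-(\Lambda+\lambda_n+|K|w_n)\kappa\Big)\de\mm+\int\kappa\chi\,c_\eps z\de\mm\\
\le\int\kappa\chi\,e_n\de\mm+\int\theta z\big(|\kappa'|\chi+\kappa|\chi'|\big)\de\mm.
\end{multline}

The Gaussian tail bound $|s|\theta(s)\le\eps^2\gamma(s)$ for $s<0$ shows that $c_\eps\ge0$. Moreover $\theta\le C\eps(c_\eps+\gamma)$ with an absolute constant: indeed $\theta\le2\eps c_\eps$ for $s\ge\eps$, and $\theta\le C\eps\gamma$ for $s\le\eps$.

We first choose $\kappa,\chi$ so that $\kappa\chi=1$ on $Y_n:=\{w_n\ge-\eta,\ w_n+\rho\le r+\eta\}$. By \eqref{eq:upper} and \eqref{eq:var}, the integrals $\int_{Y_n}c_\eps z\de\mm$ are bounded. So are $\int_{Y_n}\gamma\de\mm\le2\int e_n\de\mm$. Hence
\begin{equation}\label{eq:z}
\int_{Y_n}\theta z\de\mm\to0.
\end{equation}

We next take $\chi=1$ on $(-\infty,r]$ and $\chi=0$ on $[r+\eta,\infty)$. With $I(s):=e^{(\Lambda+\lambda)s+|K|s^2/2}$, we take $\kappa$ vanishing on $(-\infty,-\eta]$ and such that
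\[
\kappa(s)=\frac1{I(s)}\int_s^\infty\chi(t)I(t)\de t\qquad\text{for }s\ge-\eta/2.
\]
For such $s$ we have $-\kappa'(s)-(\Lambda+\lambda+|K|s)\kappa(s)=\chi(s)$. Also $\kappa(0)\le T(\Lambda+\lambda,r+\eta)$.

We now let $n\to\infty$ in \eqref{eq:var}. Since $\theta\to0$ uniformly on $(-\infty,-\eta/2]$, $\lambda_n\to\lambda$ and $w_n\to w$, the first integral is at least $\int_{A\cap\{0\le w<r\}}\theta\de\mm-o(1)$. The second is nonnegative, and the last tends to zero by \eqref{eq:z}. In the third, $e_n\le\gamma(w_n)$, and $\gamma\to0$ uniformly away from the origin. So the third integral is at most $\kappa(0)\int_{\{\rho\le r+2\eta\}}e_n\de\mm+o(1)$. This proves \eqref{eq:diffuse}.

\smallskip
\emph{Step 4. Conclusion.} Apply \eqref{eq:diffuse} with both signs to $A=U_k\cap\{w=0\}$. Using $\theta(s)+\theta(-s)=1$ and letting $r,\eta\downarrow0$, we get $\mm(A)=0$. Thus $\mm(U\cap\{w=0\})=0$. Put
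\[
F:=(U\cap\{w<0\})\cup(E\setminus U).
\]
Then $u_n\to\one_F$ a.e.\ in $U$, and $\|u_n-\one_F\|_{L^1(\X\setminus U)}=O(1/n)$ by \eqref{eq:upper}. So $u_n\to\one_F$ in $L^1$. In particular $|\lambda|=\ell$ if $\mm(F)\ne\mm(E)$.

Since $|\nabla u_n|\le e_n$, we have $P(F,O)\le\liminf_n\int_Oe_n\de\mm$ for every open set $O$. By \eqref{eq:upper}, $F$ minimizes $\mathcal F$ and $\int e_n\de\mm\to P(F)$. Hence $\limsup_n\int_Ce_n\de\mm\le P(F,C)$ for every closed set $C$.

Finally, let $A^r\subset U$. Apply \eqref{eq:diffuse} with $r'<r$, let $\eta\downarrow0$, and then let $r'\uparrow r$. We get
\[
\mm\big(A\cap\{0\le\pm w<r\}\big)\le T(\Lambda\pm\lambda,r)\,P(F,A^r).
\]
If $x\in A\setminus F$ and $\sfd_F(x)<r$, then $B_r(x)\subset U$ contains a point where $w<0$. As $w$ is $1$-Lipschitz, $0\le w(x)<r$. This gives the first inequality in \eqref{eq:tube}, and the second follows in the same way.
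\end{proof}

\section{Volume constrained minimizers of quasi-perimeters}\label{sec:min}

From Definition \ref{def:min} we only use that $P(E,\Omega)<\infty$ and
\begin{equation}\label{eq:constrained}
P(E,\Omega)\le P(F,\Omega)+\omega(\mm(E\Delta F))\qquad\text{if }E\Delta F\Subset\Omega,\quad\mm(E\setminus F)=\mm(F\setminus E).
\end{equation}
This condition is unchanged when $E$ is replaced by its complement.

\subsection{Removal of the volume constraint}

\begin{proof}[Proof of Theorem \ref{thm:removal}]
By locality and separability, $P(E,\Omega\setminus\Sigma)=0$. Since $P_0:=P(E,\Omega)>0$, there is a point $x_0\in\Sigma$. Fix $\rho>0$ with $B_{3\rho}(x_0)\Subset\Omega$, and put
\[
m_0:=\tfrac12\min\big\{\mm(B_\rho(x_0)\cap E),\,\mm(B_\rho(x_0)\setminus E)\big\}>0.
\]
Let $F'$ satisfy $E\Delta F'\Subset\Omega$ and $t:=\mm(E\Delta F')>0$. Choose an open set $U\Subset\Omega$ containing $B_{3\rho}(x_0)$ and $E\Delta F'$. Let $F,\lambda$ be given by Proposition \ref{prop:tube} with
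\[
\Lambda:=\frac{\omega(t)}t+\frac{P_0}{m_0},\qquad\ell:=\Lambda+2e^{2|K|\rho^2}\frac{P_0}{m_0}.
\]
From $\mathcal F(F)\le\mathcal F(E)=P_0$ we get $P(F,\Omega)\le P_0$ and $\mm(F\Delta E)\le m_0$. So both $F$ and its complement have measure at least $m_0$ in $B_\rho(x_0)$. By \eqref{eq:tube} with $A=B_\rho(x_0)$ and $r=2\rho$,
\[
m_0\le T(\Lambda-|\lambda|,2\rho)\,P_0.
\]
If $|\lambda|=\ell$, the right-hand side would be at most $e^{2|K|\rho^2}P_0/(\ell-\Lambda)=m_0/2$. Hence $|\lambda|<\ell$, and $F$ satisfies the volume constraint.

As $\omega$ is concave and nondecreasing, $\omega(s)\le\omega(t)+\Lambda s$ for all $s\ge0$. By \eqref{eq:constrained},
\[
P(E,\Omega)\le\mathcal F(F)+\omega(t)\le\mathcal F(F')+\omega(t)\le P(F',\Omega)+(\Lambda+\ell)t+\omega(t).
\]
This gives \eqref{eq:free} with $C_0:=4e^{2|K|\rho^2}P_0/m_0$.
\end{proof}

\subsection{Interior and exterior points, and density estimates}

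We now work under the assumptions of Theorem \ref{thm:main}. For integers $k\ge0$ and for $r>0$, put
\[
\Lambda_k:=3C_G+C_0+1+3bk,\qquad Q=Q(r):=e^{2\Lambda_1r+2|K|r^2}.
\]
In this subsection $C$ denotes absolute constants.

\begin{proposition}\label{prop:E}
Let $r>0$ satisfy $24br\le1$, and let $A$ be a bounded Borel set with $A^{4r}\subset\Omega$. For every $\eta\in(0,1]$ and every integer $k\ge1$,
\begin{equation}\label{eq:E}
\mm\big(\{x\in A\setminus E:\sfd_E(x)<r\}\big)\le(1+\eta)\,r\,Q\,e^{6bkr}P(E,A^{3r})+\frac{CQ^2}\eta\,e^{-k/2}.
\end{equation}
The same holds with $\X\setminus E$ in place of $E$.
\end{proposition}

\begin{proof}
For $i\ge1$ let $E_i$ be given by Proposition \ref{prop:tube} with $U=A^{3r}$, $\Lambda=\Lambda_i$ and $\ell=0$. Put $t_i:=\mm(E_i\Delta E)$. By minimality and \eqref{eq:free},
\[
\Lambda_it_i\le P(E,\Omega)-P(E_i,\Omega)\le\tilde\omega(t_i).
\]
By \eqref{eq:log}, either $t_i=0$ or $1+3bi\le3b\log_+(1/t_i)$. In both cases $t_i\le e^{-i}$. We also record that
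\begin{equation}\label{eq:T}
T(\Lambda_{i+1},s)\le sQe^{6bir}\le sQe^{i/4}\quad\text{for }s\le2r,\qquad r\Lambda_{i+1}\le Q+i.
\end{equation}

For $i\ge k$ put $r_i:=r(1+\eta k/i)$ and $\rho_i:=r_i-r_{i+1}\ge\eta r/2i^2$, and let
\[
A_i:=\{x\in A:\sfd_{E_i}(x)\ge r_i,\ \sfd_{E_{i+1}}(x)<r_{i+1}\}.
\]
If $\sfd_E(x)<r$, then $\sfd_{E_i}(x)<r$ for all large $i$, because $t_i\to0$. Hence
\begin{equation}\label{eq:cover}
A\cap\{\sfd_E<r\}\subset\big(A\cap\{\sfd_{E_k}<r_k\}\big)\cup\bigcup_{i\ge k}A_i.
\end{equation}

We first estimate $\mm(A_i)$. The set $E_i$ is negligible in $(A_i)^{r_i}$, so $\mm(E_{i+1}\cap(A_i)^{r_i})\le t_i+t_{i+1}\le2e^{-i}$. Apply Lemma \ref{lem:glue} with $F_1=E_{i+1}$, $F_2=\emptyset$, the open set $(A_i)^{r_{i+1}}$ and $\rho=\rho_i$. The minimality of $E_{i+1}$ gives
\[
P\big(E_{i+1},(A_i)^{r_{i+1}}\big)\le\Big(\frac2{\rho_i}+\Lambda_{i+1}\Big)\,2e^{-i}.
\]
By \eqref{eq:tube} and \eqref{eq:T},
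\[
\mm(A_i)\le2e^{-i}\Big[1+T(\Lambda_{i+1},2r)\Big(\frac2{\rho_i}+\Lambda_{i+1}\Big)\Big]\le\frac{CQ^2}\eta\,i^2e^{-3i/4}.
\]
The sum over $i\ge k$ is at most $CQ^2\eta^{-1}e^{-k/2}$.

For the remaining set in \eqref{eq:cover}, apply Lemma \ref{lem:glue} with $F_1=E_k$, $F_2=E$, the open set $A^{2r}$ and $\rho=r$. The resulting set satisfies $F_3\Delta E\subset E_k\Delta E$. Minimality therefore gives $P(E_k,\Omega)\le P(F_3,\Omega)$, and so
\[
P(E_k,A^{2r})\le P(E,A^{3r})+2t_k/r.
\]
By \eqref{eq:tube},
\[
\mm\big(\{x\in A\setminus E:\sfd_{E_k}(x)<r_k\}\big)\le t_k+T(\Lambda_k,r_k)\big(P(E,A^{3r})+2t_k/r\big).
\]
Since $r_k=(1+\eta)r$ and $t_k\le e^{-k}$, \eqref{eq:E} follows from \eqref{eq:T} and \eqref{eq:cover}. The complement of $E$ also satisfies \eqref{eq:free}, so the same proof applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
i) On $\Sigma$ we have $\sfd_E=\sfd_{\X\setminus E}=0$. Let $A\subset\Sigma$ be a Borel set with $A\Subset\Omega$. Apply \eqref{eq:E} to $E$ and to its complement, let $r\downarrow0$, and then let $k\to\infty$. We get $\mm(A)=0$, and hence $\mm(\Sigma)=0$.

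By separability, $E^\circ\setminus E$ and $(\X\setminus E)^\circ\cap E$ are negligible. So $E^\circ$ is a representative of $E\cap\Omega$. Every neighborhood of a point of $\Sigma$ meets $E\cap\Omega$ in positive measure, hence meets $E^\circ$. Thus $\Sigma\subset\partial E^\circ$. Conversely, $E^\circ$ and $(\X\setminus E)^\circ$ are disjoint open sets, so $\Omega\cap\partial E^\circ\subset\Sigma$. The inclusion $\Omega\cap\spt P(E,\cdot)\subset\Sigma$ holds by locality, and the opposite one follows from ii).

\smallskip
ii) Choose $r_0$ with $24br_0\le1$, $Q(r_0)\le2$ and $\Lambda_0r_0\le1$. Apply \eqref{eq:E} to $E$ and to its complement, with $A=B_{r/4}(x)$, radius $r/4$ and $\eta=1$. As $x\in\Sigma$, the two left-hand sides add up to $v$. So
\[
v\le2r\,e^{3bkr/2}P(E,B_r(x))+Ce^{-k/2}.
\]
Take the least $k\ge1$ for which the last term is at most $v/2$. Then $k\le C+2\log_+(1/v)$, and hence $e^{3bkr/2}\le C\min\{1,v\}^{-3br}$. This is the lower bound in \eqref{eq:ahlfors}.

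For the upper bound, apply Lemma \ref{lem:glue} with $F_1=E$, $F_2\in\{\emptyset,\X\}$, $A=B_r(x)$ and $\rho=r$. By \eqref{eq:free},
\begin{equation}\label{eq:cacc}
r\,P(E,B_r(x))\le2v'+r\,\tilde\omega(v').
\end{equation}
By \eqref{eq:log}, the right-hand side is at most $v'\big(3+3br\log_+(1/v')\big)\le3v'\min\{1,v'\}^{-3br}$.

\smallskip
iii) By i) we have $\sfd_E=\sfd(\cdot,E^\circ)$. In \eqref{eq:E}, let $A$ increase to $\X$ and take $k=\lceil r^{-1/2}\rceil$. Letting $r\downarrow0$ and then $\eta\downarrow0$ gives $\limsup_{r\downarrow0}\mm((E^\circ)^r\setminus E^\circ)/r\le P(E)$. Conversely, for $0<\vartheta<1$ the functions $(1-\sfd_E/\vartheta r)_+$ converge to $\one_E$ a.e.\ as $r\downarrow0$. Their slopes are at most $1/\vartheta r$ and vanish outside $(E^\circ)^r\setminus E^\circ$. So the lower limit is at least $\vartheta P(E)$, and we let $\vartheta\uparrow1$.
\end{proof}

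\subsection{Bounded representatives}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $v_0:=\inf_x\mm(B_\rho(x))>0$ and $x\in\Sigma$. Apply \eqref{eq:E} to $E$ and to its complement with $A=B_\rho(x)$, $r=\rho$ and $\eta=1$. Choose $k$, independently of $x$, so that the two error terms add up to at most $v_0/2$. We obtain $\inf_{x\in\Sigma}P(E,B_{4\rho}(x))>0$. Since $P(E)<\infty$, the set $\Sigma$ is bounded.

Balls in a length space are connected. Hence a ball $B_\rho(x)$ with $x\in E^\circ$ that does not meet $\Sigma$ is contained in $E^\circ$. If $E^\circ$ were unbounded, it would contain infinitely many disjoint balls of measure at least $v_0$. This contradicts $\mm(E)<\infty$.

If $\omega(t)=o(t\log(1/t))$, then \eqref{eq:log} holds with $b=1/24$ and a suitable $C_G$, so $\rho=1$ is allowed.
\end{proof}

\subsection{The finite-dimensional case}

Once the constraint has been removed, the argument is the classical one; compare \cite{KKLS} and \cite[Section 3.5]{APP}.

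\begin{proof}[Proof of Corollary \ref{cor:finite}]
A $\CD(K,N)$ space is geodesic, is $\CD(K,\infty)$, and satisfies the Bishop--Gromov inequality \cite[Chapters 29--30]{Vil}. It supports a local $(1,1)$-Poincar\'e inequality \cite{Raj}. By \cite[Theorem 9.7]{HK} there is $C_I=C_I(K,N)$ such that, for every ball $B_r=B_r(x)$ with $r\le1$ and every Borel set $S$,
\begin{equation}\label{eq:rel}
\min\{\mm(B_r\cap S),\mm(B_r\setminus S)\}^{1-1/N}\le C_I\,r\,\mm(B_r)^{-1/N}P(S,B_r).
\end{equation}
Let $x$ and $r$ be as in the statement. For every $\delta>0$ there is $C_\delta$ with $\tilde\omega(t)\le\delta t^{1-1/N}+C_\delta t$ for all $t\ge0$. Also $\mm(B_r)\ge c(K,N)v_0r^N$. Choosing first $\delta$ and then $r_0$ small, we get
\begin{equation}\label{eq:absorb}
C_I\,r\,\mm(B_r)^{-1/N}\tilde\omega(t)\le\tfrac12t^{1-1/N}\qquad\text{for }0\le t\le\mm(B_{2r}).
\end{equation}

Put $y(s):=\mm(E\cap B_s)>0$. Apply Lemma \ref{lem:glue} with $A=B_s$ to the pairs $(\emptyset,E)$ and $(E,\emptyset)$, and let $\rho\downarrow0$. Using \eqref{eq:free} for the second pair, we find for a.e.\ $s<r$
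\[
P(E\cap B_s)\le P(E,B_s)+2y'(s)\le4y'(s)+\tilde\omega(y(s)).
\]
If $y(r)\le\mm(B_r)/2$, then \eqref{eq:rel} and \eqref{eq:absorb} give $y^{1-1/N}\le8C_Ir\,\mm(B_r)^{-1/N}y'$ a.e.\ on $(0,r)$. Integrating, $y(r)\ge(8NC_I)^{-N}\mm(B_r)$. The same applies to the complement, and this proves the volume estimates. The lower perimeter estimate follows from \eqref{eq:rel}. The upper one follows from \eqref{eq:absorb} and \eqref{eq:cacc}, which holds for every modulus.

In particular no point of $\Sigma$ has density $0$ or $1$. Hence $E^{(1)}\cap\Omega=E^\circ$ and $\partial^eE\cap\Omega=\Sigma$, and $\mm(\Sigma)=0$ by Lebesgue's theorem. The identity $\Sigma=\Omega\cap\partial E^\circ$ and the boundedness now follow as in Theorems \ref{thm:main} and \ref{thm:bounded}.
\end{proof}

\subsection{Optimality of the modulus}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a smooth function $\phi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. By the assumption on $\omega$, for each $k\ge1$ there is $v_k\in(0,e^{-k}]$ with
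\[
(\|\phi''\|_\infty+4)\,k^3\log(1/v_k)\le2^{-k-1}\omega(v_k)/v_k.
\]
Define $s_k>0$ by $s_k^{-2}=2k^2\log(1/v_k)$, so that $\sum s_k^2<\infty$. On $\ell^2$, with coordinates $x_0,x_1,\dots$, let $\mm$ be the following product measure. The coordinate $x_0$ has density $\varrho$ proportional to $\exp\big(-\frac12\omega(1)\sqrt{1+x_0^2}\big)$. For $k\ge1$, the coordinate $x_k$ is a centered Gaussian of variance $s_k^2$. The measure $\mm$ is log-concave and has full support, so the space is $\CD(0,\infty)$ by \cite[Section 9.4]{AGSbook}.

The set $S_k:=\{x_k>1/k\}$ has measure at most $e^{-1/(2k^2s_k^2)}=v_k$. Hence almost every point lies in finitely many $S_k$. Put
\[
g_n(x):=x_0+\sum_{k=1}^nk\,\phi(kx_k),\qquad g:=\lim_ng_n,\qquad E_n:=\{g_n<0\},\qquad E:=\{g<0\}.
\]
Let $\nu^n:=\nabla g_n/|\nabla g_n|$, and note that $|\nabla g_n|\ge1$. The divergence of $\nu^n$ with respect to $\mm$ is
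\[
H_n=\frac{\varrho'(x_0)}{\varrho(x_0)}\,\nu_0^n+\sum_{k=1}^n\Big(\frac{\big(1-(\nu_k^n)^2\big)\,\partial_k^2g_n}{|\nabla g_n|}-\frac{x_k\nu^n_k}{s_k^2}\Big).
\]
The $k$-th term vanishes unless $1/k<x_k<2/k$. By the choice of $v_k$,
\[
|H_n|\le\bar H:=\frac{\omega(1)}2+\sum_{k\ge1}2^{-k-1}\frac{\omega(v_k)}{v_k}\,\one_{S_k}.
\]
For all $t,v>0$ we have $\min\{t,v\}\,\omega(v)/v\le\omega(t)$. Therefore $\int_S\bar H\de\mm\le\omega(\mm(S))$ for every Borel set $S$. At almost every point, the sequences $H_n$ and $\one_{E_n}$ are eventually constant. So $H_n\to H$ in $L^1$ for some function $H$, and $\one_{E_n}\to\one_E$ a.e. The functional $G(F):=-\int_FH\de\mm$ has modulus $\omega$.

For bounded Lipschitz $u$, integration by parts in the variables $x_0,\dots,x_n$ gives
\[
\int uH_n\de\mm=-\int\langle\nabla u,\nu^n\rangle\de\mm\le\int\lip u\de\mm.
\]
Equality holds if $u$ is a smooth nonincreasing function of $g_n$. Hence $P(F)\ge\int_FH_n\de\mm$ for every Borel set $F$, and $P(E_n)\le\int_{E_n}H_n\de\mm$. Letting $n\to\infty$ and using lower semicontinuity, we obtain
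\[
P(E)+G(E)\le0\le P(F)+G(F)\qquad\text{for every Borel set }F.
\]
Thus $E$ minimizes $P+G$, even without a volume constraint.

The function $g-x_0$ is finite a.e.\ and does not depend on $x_0$, so $\mm(E)>0$. Integration by parts in $x_0$ alone gives $P(E)\ge\int_E(\varrho'/\varrho)(x_0)\de\mm=\int\varrho(x_0-g)\de\mm>0$. Finally, any given ball meets the open set $\{x_k>2/k,\ x_0>-k\}$ when $k$ is large, and this set is disjoint from $E$. As $\mm$ has full support, $E^\circ=\emptyset$.
\end{proof}

\end{document}
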